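\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\we}{\wedge}
\newcommand{\res}{\operatorname{Res}}

\begin{document}
\title{Semi-algebraic chains on singular varieties and the Abel-Jacobi map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
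This paper is about the cohomology of a complex algebraic variety $U$ relative to a closed subvariety $Y$. Suppose that $U$ is smooth and quasi-projective and that $Y$ is a strict normal crossing divisor. Kimura \cite{Ki} proved that $H^*(U,Y;\ZZ)$ is then computed by \emph{$\delta$-admissible chains}, the semi-algebraic chains $\ga$ such that $\ga$ and its boundary $\delta\ga$ meet the faces of $Y$ properly. He also expressed the duality with de Rham cohomology by integrals of compactly supported logarithmic forms. We remove all the hypotheses on the pair. The varieties $U$ and $Y$ may have any singularities, and need not be irreducible, equidimensional or quasi-projective.

Take any Whitney stratification of the pair. An admissible chain of degree $j$ will be a family $\ga=(\ga_S)$ of $\delta$-admissible chains of codimension $j$, one on each stratum, which agree where the strata meet and vanish on $Y$. In Theorem \ref{main} we prove that
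\[H^j(AC^*(U,Y))\simeq H^j(U,Y;\ZZ).\]
More generally, admissible chains give an \emph{exact} functor on constructible sheaves which computes their cohomology. Kimura's theorem is obtained by applying this functor to one exact sequence. A variant $AC_k^*(U,Y)$, which depends only on a countable field of definition $k$, is strictly functorial for all $k$-morphisms.

On the de Rham side we construct a functorial filtered complex $L_*(U,Y)$ of \emph{logarithmic currents}. On a fine enough stratification such a current $\tau$ is a family of smooth forms $\tau_S$ on the strata. In Proposition \ref{CS} we show that the integrals
\[(\ga,\tau)=\sum_S\int_{\ga_S}\tau_S\]
converge absolutely and satisfy a Cauchy-Stokes formula, with no assumption of compact support. By Theorem \ref{duality}, the resulting map of complexes
\[AC^*_k(U,Y)\otimes L_*(U,Y)\to\CC\]
induces the duality between cohomology and homology, and
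\[H_j(F^qL_*(U,Y))\simeq F^qH_j(U,Y;\CC),\]
where the right hand side is Deligne's Hodge filtration. The duality can also be computed on a single finite stratification. Unlike Theorem \ref{main}, this last statement is proved only after refining the given stratification, and we do not know whether that is necessary. In the normal crossing case no refinement is needed. As an application, in \S 4 we extend Griffiths' formula for the Abel-Jacobi map to algebraic cocycles on an arbitrary pair, with integer coefficients.

Several earlier works are close to ours. For a normal variety and $Y=\emptyset$, Theorem \ref{main} with constant coefficients is the theorem of Goresky and MacPherson \cite{GM} on intersection homology of perversity zero. Goresky \cite{Go} represented the cohomology classes of a Whitney stratified space by geometric cocycles, which are required to be fibred along the strata; our supports are subject only to dimension conditions. The proof of Theorem \ref{main} follows the pattern of Grothendieck's Cousin complex and of Bloch and Ogus \cite{BO}. Proposition \ref{smoothCS} is a variant of theorems of Hanamura, Kimura and Terasoma \cite{HKT1,HKT2,Ki}, and we give a different proof. The definition of $L_*$ resembles that of the polar chains of Khesin and Rosly \cite{KR}, who use meromorphic forms of top degree. Its homology is computed with a Green form for the diagonal, a device familiar from Arakelov theory \cite{GS}. Kerr and Lewis \cite{KL}, extending \cite{KLM}, gave Abel-Jacobi formulas with rational coefficients for smooth open varieties and for many complete singular and relative varieties. Integral regulators for smooth varieties are constructed in \cite{Li,DHL}.

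\section{The complex of admissible chains}

A \emph{variety} is a reduced separated scheme of finite type over $\CC$, with the classical topology. A \emph{pair} $(U,Y)$ consists of a variety and a closed subvariety. Semi-algebraic subsets of $U$ are regarded as subsets of a compactification $X$. Any finitely many of them are unions of open simplexes of a semi-algebraic triangulation of $X$, whose open simplexes are smooth \cite[\S 9.2]{BCR}. We write $\dim$ for real dimension and $\dim_\CC$ for complex dimension, and put $\dim\emptyset=-\infty$.

A \emph{stratification} $\cS$ is a finite Whitney stratification by smooth irreducible locally closed subvarieties. For a pair, $Y$ is required to be a union of strata. We write $i_S:S\to U$ for the inclusion of a stratum, and $T<S$ if $T\subset\overline S-S$. A sheaf $\cF$ of abelian groups is \emph{constructible} if each $\cF_S=i_S^{-1}\cF$ is locally constant. The functors $Ri_{S*}$ and $i_S^!$ preserve constructibility of cohomology sheaves \cite[V.3]{Bo}. Any finitely many subvarieties are unions of strata of some stratification. Since the Whitney conditions are algebraic \cite{Te}, it can be chosen over any algebraically closed field of definition.

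\begin{definition}
A \emph{system of faces} is an at most countable family of semi-algebraic subsets of $U$ which includes the closures of the strata. For an open semi-algebraic set $O\subset U$, let $\Phi^j(O)$ be the family of closed semi-algebraic subsets $Z$ of $O$ such that
\[\dim(Z\cap V)\leq\dim V-j\quad\text{for every face }V.\]
\end{definition}

We fix a stratification and a system of faces. Let $\Lambda$ be a local system on a stratum $S$. A \emph{chain on $S$} is a finite sum $\ga=\sum a_\sigma\sigma$, taken up to subdivision. Here $\sigma$ runs over oriented open simplexes in $S$ of a triangulation of $X$ compatible with $S$, and $a_\sigma\in\Gamma(\sigma,\Lambda)$. In the boundary $\delta\ga$ the simplexes outside $S$ are omitted. The support $|\ga|$ is the closure in $U$ of the union of the $\sigma$ with $a_\sigma\neq0$.

\begin{definition}
$AC^j(S;\Lambda)$ is the group of chains $\ga$ on $S$ of dimension $\dim S-j$ with $|\ga|\in\Phi^j(U)$ and $|\delta\ga|\in\Phi^{j+1}(U)$. They are called \emph{$\delta$-admissible}. As for currents, the differential is $d=(-1)^{j+1}\delta$.
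\end{definition}

\subsection{The filtration by admissible supports}
Put
\[C^{j,i}(O;\cF)=\varinjlim H^i_{Z-Z'}(O-Z';\cF),\]
where the limit is over the pairs $Z'\subset Z$ with $Z\in\Phi^j(O)$ and $Z'\in\Phi^{j+1}(O)$. With the connecting homomorphisms, the groups $C^j=C^{j,j}$ form a complex $C^*(O;\cF)$.

\begin{proposition}\label{cousin}
Let $\cF$ be constructible.
\begin{enumerate}
\item $C^{j,i}(O;\cF)=0$ for $i\neq j$. Hence $C^*(O;\cF)$ is exact in $\cF$.
\item There is a natural isomorphism $H^j(C^*(O;\cF))\simeq H^j(O;\cF)$.
\end{enumerate}
\end{proposition}

The proof rests on two vanishing statements.

\begin{lemma}[Purity]\label{purity}
If $Z\in\Phi^j(O)$, then $H^i_Z(O;\cF)=0$ for $i<j$.
\end{lemma}
\begin{proof}
The complex $R\Gamma_Z(O;\cF)$ is an iterated extension of the complexes $R\Gamma_{Z\cap S}(O\cap S;i_S^!\cF)$. The cohomology sheaves of $i_S^!\cF$ are local systems in degrees $\geq0$. For a local system $\Lambda$, Poincar\'e duality identifies $H^i_{Z\cap S}(O\cap S;\Lambda)$ with the Borel-Moore group $H^{BM}_{\dim S-i}(Z\cap S;\Lambda)$. This is zero for $i<j$.
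\end{proof}

\begin{lemma}[Moving lemma]\label{moving}
For every $O$ and $j\geq0$ there is $Z\in\Phi^j(O)$ such that $H^i(O-Z;\cF)=0$ for all $i\geq j$.
\end{lemma}
\begin{proof}
We take a generic dual skeleton. Triangulate $X$ compatibly with the strata, so that $X-O$ is a full subcomplex. Let $\lambda_1,\dots,\lambda_N$ be the barycentric coordinates of the vertices in $O$. Then $O=\{\max_v\lambda_v>0\}$. For $a\in\RR_{>0}^N$ let $Z_a$ be the set of $x\in O$ at which $\max_v a_v\lambda_v(x)$ is attained by at least $j+1$ indices. It is closed in $O$.

For fixed $x$, the set $\{a\mid x\in Z_a\}$ has dimension $\leq N-j$. So for a face $V$, the set $\{(x,a)\mid x\in V\cap Z_a\}$ has dimension $\leq\dim V+N-j$. It follows that $\dim(V\cap Z_a)\leq\dim V-j$ for $a$ outside a null set. As there are only countably many faces, we can choose $a$ with $Z_a\in\Phi^j(O)$.

For a non-empty set $J$ of indices put
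\[O_J=\{x\in O\mid \min_{v\in J}a_v\lambda_v(x)>\max_{v\notin J}a_v\lambda_v(x)\},\]
the maximum over the empty set being $0$. Two of these sets can meet only if one index set contains the other. The space $O-Z_a$ is the union of the $j$ open sets $\coprod_{\sharp J=r}O_J$, $1\leq r\leq j$. So it suffices to show that $\cF$ has no higher cohomology on a non-empty intersection $P=O_{J_1}\cap\dots\cap O_{J_s}$ with $J_1\subset\dots\subset J_s$.

Take a point of $P$, discard its barycentric coordinates outside $J_s$ and normalize the others. This gives a point $b\in P$ in the open simplex spanned by $J_s$. For every $x\in P$ that simplex is a face of the carrier of $x$. Hence $h(x,t)=(1-t)b+tx$ defines a map $P\times[0,1]\to P$, and $h^{-1}\cF$ is constant on each $\{x\}\times(0,1]$. By proper base change, restriction to $P\times\{0\}$ is bijective on the cohomology of $h^{-1}\cF$. If $u\in H^i(P;\cF)$ and $i>0$, then $h^*u$ vanishes at $t=0$. Therefore $h^*u=0$, and restriction to $t=1$ gives $u=0$.
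\end{proof}

\begin{proof}[Proof of Proposition \ref{cousin}]
Applying Lemma \ref{moving} to the complements of the members of $\Phi^j(O)$, we get
\begin{equation}\label{vanish}
\varinjlim_{Z\in\Phi^j(O)}H^i(O-Z;\cF)=0\qquad(i\geq j).
\end{equation}
(1). For $i<j$ use Lemma \ref{purity} on $O-Z'$. For $i>j$ the outer terms of the exact sequence
\[H^{i-1}(O-Z;\cF)\to H^i_{Z-Z'}(O-Z';\cF)\to H^i(O-Z';\cF)\]
vanish in the limit by (\ref{vanish}).

(2). Let $G=G^*(O)$ be the complex of sections of the Godement resolution of $\cF$. Let $G_j$ be the subcomplex of sections supported in a member of $\Phi^j(O)$. By flabbiness $H^i(G_j/G_{j+1})=C^{j,i}$. Put $R^j(O)=\{c\in G_j^j\mid dc\in G_{j+1}\}$. We have natural maps of complexes
\begin{equation}\label{zigzag}
G^*(O)\longleftarrow R^*(O)\longrightarrow C^*(O;\cF),
\end{equation}
and $H^j(R^*(O))$ is the image of $H^j(G_j)\to H^j(G_{j-1})$. By (\ref{vanish}), $H^j(G_j)\to H^j(G)$ is surjective and $H^j(G_{j-1})\to H^j(G)$ is bijective. So the left arrow is a quasi-isomorphism. By Lemma \ref{purity}, $H^j(G_{j+1})=H^{j+1}(G_{j+2})=0$. Hence $H^j(G_j)$ is the group of cocycles in $C^j$, and the coboundaries form the kernel of its map to $H^j(G_{j-1})$. So the right arrow is a quasi-isomorphism too.
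\end{proof}

\subsection{Face maps and the comparison theorem}

\begin{lemma}\label{chains}
$C^*(U;i_{S*}\Lambda)=AC^*(S;\Lambda)$.
\end{lemma}
\begin{proof}
The sheaves $R^qi_{S*}\Lambda$ are constructible. By Lemma \ref{purity} those with $q>0$ do not contribute to $C^{j,i}(U;Ri_{S*}\Lambda)$ for $i\leq j$. Therefore
\[C^j(U;i_{S*}\Lambda)=C^{j,j}(U;Ri_{S*}\Lambda)=\varinjlim H^{BM}_{\dim S-j}(S\cap Z-Z';\Lambda).\]
We have $\dim(S\cap Z)\leq\dim S-j$ and $\dim(S\cap Z')<\dim S-j$. So the last homology group consists of the chains of codimension $j$ in $S$ with support in $Z$ and boundary in $Z'$. The connecting map is $d$, with the usual sign convention for Poincar\'e duality.
\end{proof}

For $T<S$ put $\Lambda_T=i_T^{-1}i_{S*}\Lambda$. By Lemma \ref{chains}, the map $i_{S*}\Lambda\to i_{T*}\Lambda_T$ induces the \emph{face map}
\[\partial_{S,T}:AC^*(S;\Lambda)\to AC^*(T;\Lambda_T).\]
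For $\Lambda=\ZZ$ and $\ga$ of degree $j$, the chain $\partial_{S,T}\ga$ has one multiplicity for each local branch of $\overline S$. To find it, take a small $j$-disc in $T$ transversal to $|\ga|\cap T$ at a general point, push it into the branch, and intersect it with $\ga$.

\begin{definition}
$AC^j(U;\cF)$ is the group of families $\ga=(\ga_S)$ with $\ga_S\in AC^j(S;\cF_S)$ such that
\begin{equation}\label{match}
\partial_{S,T}\ga_S=s_{S,T}\ga_T\qquad\text{for all }T<S.
\end{equation}
Here $s_{S,T}:\cF_T\to(\cF_S)_T$ is induced by $\cF\to i_{S*}\cF_S$. We put $|\ga|=\bigcup|\ga_S|$. When $\cF$ is the extension by zero $\ZZ_{U-Y}$, the complex is written $AC^*(U,Y)$.

If the faces are just the closures of the strata, we write $AC^*(U,Y;\cS)$. If the pair is defined over a countable algebraically closed field $k\subset\CC$ and the faces are all the irreducible closed $k$-subvarieties, we write $AC_k^*(U,Y)$.
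\end{definition}

\begin{theorem}\label{main}
For any variety $U$, any stratification and any system of faces, the functor $\cF\mapsto AC^*(U;\cF)$ is exact on constructible sheaves, and there is a natural isomorphism $H^j(AC^*(U;\cF))\simeq H^j(U;\cF)$. In particular
\[H^j(AC^*(U,Y))\simeq H^j(U,Y;\ZZ)\]
for every pair. Moreover the following hold.
\begin{enumerate}
\item Refining the stratification or adding faces replaces the complex by a quasi-isomorphic subcomplex.
\item Let $f$ be a morphism of pairs with $f^{-1}\Phi^j\subset\Phi^j$ for all $j$. It induces a map of complexes $f^*$, compatible with composition and with the pull-back in cohomology.
\item $AC_k^*$ is a contravariant functor on the category of all pairs over $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
Sections of $\cF$ over the strata glue to a section exactly when each germ on $T$ agrees nearby with the sections on all $S>T$. In other words, the sequence
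\[0\to\cF\to\bigoplus_Si_{S*}\cF_S\to\bigoplus_{T<S}i_{T*}(\cF_S)_T\]
is exact. Apply the exact functor $C^*(U;-)$ and Lemma \ref{chains}. We obtain $AC^*(U;\cF)=C^*(U;\cF)$, the component $\ga_S$ being the restriction of $\ga$ to $S$. The main assertion now follows from Proposition \ref{cousin}.

The complex $C^*$ depends only on $\cF$ and the faces, and (\ref{zigzag}) is functorial. This gives (1) and (2). For (3), let $f$ be a $k$-morphism and $V$ an irreducible closed $k$-subvariety of its source. Divide $f(V)$ into irreducible locally closed $k$-subvarieties $P$ over which the fibres of $f|_V$ have constant dimension. For $Z\in\Phi^j$ we have $\dim(Z\cap P)\leq\dim P-j$, and hence
\begin{equation}\label{fibre}
\dim(V\cap f^{-1}(Z\cap P))\leq\dim(V\cap f^{-1}P)-j\leq\dim V-j.
\end{equation}
Thus (2) applies.
\end{proof}

\begin{remark}\label{remarks}
(1) The definitions and the comparison with $C^*$ apply equally to an open semi-algebraic subset $O$ of $U$, with the pieces $O\cap S$ as strata.

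(2) If $\overline S$ is normal then $i_{S*}\ZZ=\ZZ_{\overline S}$, so $AC^*(U;\ZZ_{\overline S})$ is the complex of $\delta$-admissible chains on $\overline S$. Let $U$ be smooth and $Y=\bigcup H_i$ a strict normal crossing divisor. Our functor takes the resolution
\[\ZZ_U\to\bigoplus\ZZ_{H_i}\to\bigoplus\ZZ_{H_i\cap H_l}\to\cdots\]
of $\ZZ_{U-Y}$ to the double complex of \cite[\S2]{Ki}. This gives Kimura's theorem. It also shows that his complex is quasi-isomorphic to the subcomplex of chains on $U$ all of whose faces are zero.

(3) Condition (\ref{match}) cannot be omitted. On a nodal cubic, the $\delta$-admissible chains on the open stratum compute the cohomology of $\PP^1$.
\end{remark}

\section{The duality}

\subsection{Logarithmic forms on smooth varieties}
A \emph{triple} $(W,E,D)$ consists of a smooth complete connected variety $W$ and two divisors without common components, such that $E+D$ is a strict normal crossing divisor. We write $E_i$ for the components of $E$, and $E_I=\bigcap_{i\in I}E_i$. Put
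\[A^{r,s}(W;E,D)=\Gamma\bigl(W,\Omega^r(\log(E+D))(-D)\otimes_{\mathcal O}\mathcal A^{0,s}\bigr),\qquad F^p=\bigoplus_{r\geq p}A^{r,s}.\]
By Deligne's theory \cite{De}, the complex $A^*(W;E,D)$ computes $H^*(W-E,D-E;\CC)$ with its Hodge filtration, and its differential is strict for $F$.

If $E_i=\{z=0\}$ and $\varphi=\frac{dz}z\we\psi+\eta$, where $\psi$ and $\eta$ have no pole along $E_i$, we put $\res_i\varphi=\psi|_{E_i}$. This is a form of the same kind on $E_i$. A morphism $g:W'\to W$ pulls $A^*(W;E,D)$ back into $A^*(W';E',D')$ whenever $g^{-1}(E\cup D)\subset E'\cup D'$ and $g(D')\subset D$.

In the next proposition the faces are the components of the $E_I-D$, and $\ga\cdot E_i$ is the pull-back of $\ga$ to $E_i$. No condition is imposed on chains along $D$.

\begin{proposition}\label{smoothCS}
Let $O\subset W$ be open and semi-algebraic, and let $\varphi\in A^l(W;E,D)$ have compact support in $O$. The case $O=W$ is allowed.
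\begin{enumerate}
\item $\varphi$ is absolutely integrable on every $\delta$-admissible $l$-chain on $O-D$.
\item For a $\delta$-admissible $(l+1)$-chain $\ga$ on $O-D$ we have
\[\int_{\delta\ga}\varphi=\int_\ga d\varphi+2\pi i\sum_\nu\int_{\ga\cdot E_\nu}\res_\nu\varphi.\]
\end{enumerate}
\end{proposition}
\begin{proof}
By a partition of unity we work in a small ball with algebraic local coordinates in which $E=\{z_1\cdots z_a=0\}$ and $D=\{z_{a+1}\cdots z_b=0\}$. Put
\[\rho=\prod_{i<i'\leq a}(|z_i|^2+|z_{i'}|^2)\prod_{a<i\leq b}|z_i|^2.\]
Assertion (1) is contained in the following.

\smallskip\noindent{\bf Claim.} {\it Let $A$ be a compact semi-algebraic set with $\dim A\leq n$ and $\dim(A\cap E_I-D)\leq n-2\sharp I$ for all $I$. Let $\omega$ be one of the forms $\varphi$ and $\frac{d\rho}\rho\we\varphi$, and suppose that it has degree $n$. Then $\omega$ is absolutely integrable on $A-(E\cup D)$.}
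\smallskip

We may assume $\dim A=n$. By the uniformization theorem \cite[Theorem 0.1]{BM}, $A$ is the image of a compact real analytic $n$-manifold $M$ under an analytic map $g$. Discard the components which are mapped into $E\cup D$. By resolution of singularities we may assume that $\rho\circ g$ and the $|z_i\circ g|^2$, $i\leq b$, are locally monomials in coordinates $t_1,\dots,t_n$, up to units. If $|z_i\circ g|^2$ is $t^{2\al}$ times a unit, then $(z_i\circ g)/t^\al$ is bounded, hence analytic, and it has no zero. Consequently
\[g^*\omega=h\,\frac{dt_1}{t_1}\we\dots\we\frac{dt_n}{t_n}\]
with $h$ smooth. We show that $h(x)=0$ at each point $x$ which lies on exactly one hyperplane $B=\{t_r=0\}$. Then $h$ is divisible by $t_1\cdots t_n$, so $g^*\omega$ is smooth, and the Claim follows from the area formula.

If $g(x)\in D$, then $h(x)=0$ because of the factor $z_{a+1}\cdots z_b$ in $\varphi$. If $g(x)\notin E\cup D$, then $g^*\omega$ is smooth at $x$, and again $h(x)=0$. In the remaining case let $I=\{i\mid z_i(g(x))=0\}$ and $c=\sharp I\geq1$. Near $g(x)$ the form $\omega$ is a sum of products of some of the forms $dz_i/z_i$ $(i\in I)$ and $d\rho/\rho$ with a smooth form $\psi$. The form $d\rho/\rho$ is singular only if $c\geq2$. So at most $2c-1$ singular factors are needed, and $\deg\psi>n-2c$. Near $x$ the map $g$ takes $B$ into $A\cap E_I-D$, which has dimension $\leq n-2c$. Hence $g^*\psi$ restricts to zero on $B$, that is, $g^*\psi=t_r(\psi_1+\frac{dt_r}{t_r}\we\psi_2)$ with $\psi_1,\psi_2$ smooth. Thus $h(x)=0$, and the Claim is proved.

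We turn to (2). Let $\chi$ be a smooth increasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. We have $d\chi(\rho/\e)=b_\e\,d\rho/\rho$, where the functions $b_\e$ are uniformly bounded and tend to $0$ pointwise as $\e\to0$. By the Claim and dominated convergence, it suffices to prove (2) for $\chi(\rho/\e)\varphi$. After another partition of unity we may assume that $D=\emptyset$, $E=\{z=0\}$, and that $\varphi$ is smooth or has the shape
\[\varphi=\frac{dz}z\we\psi,\qquad\psi=u\,d\ell_1\we\dots\we d\ell_{l-1}.\]
Here $u$ is smooth with compact support and the $\ell_r$ are real coordinates. For smooth forms (2) is Stokes' theorem \cite{He}. In the other case we apply that theorem to $\chi(|z|/\e)\varphi$ and use (1). We find
\[\int_{\delta\ga}\varphi-\int_\ga d\varphi=2\pi i\lim_{\e\to0}\int_\ga z^*\mu_\e\we\psi,\]
where $\mu_\e=\frac1{2\pi}d\chi(|w|/\e)\we d\arg w$ is a non-negative form of mass one on $\{|w|\leq2\e\}$.

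Consider the map $q=(z,\ell)$ from $|\ga|$ to $\CC\times\RR^{l-1}$. Almost every fibre $q^{-1}(w,y)$ consists of regular points, and their number is bounded because $q$ is semi-algebraic. Let $N(w,y)$ be the sum of the values of $u$ at these points, with signs and multiplicities. Then $N$ is bounded and
\[\int_\ga z^*\mu_\e\we\psi=\int_{\RR^{l-1}}\Bigl(\int_\CC N(w,y)\mu_\e\Bigr)dy.\]
We have $\dim(|\ga|\cap E)\leq l-1$ and $\dim(|\delta\ga|\cap E)\leq l-2$. So for almost every $y$ the set $q^{-1}(0,y)$ is finite and misses $|\delta\ga|$, and at its points $\ell$ is a local diffeomorphism on $|\ga|\cap E$. For such $y$ the function $N(w,y)$ tends to $\sum_{x\in q^{-1}(0,y)}u(x)\deg_xq$ as $w\to0$. The local degree $\deg_xq$ is the value of the dual class of $\ga$ on a small disc about $x$ in $\{z=0,\ \ell=y\}$. This disc lies in $E$, so the same number is the local degree of $\ell$ on $\ga\cdot E$. By dominated convergence the limit is $\int_{\ga\cdot E}\psi$.
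\end{proof}

\subsection{Logarithmic currents}
From now on all varieties, morphisms and stratifications are defined over a fixed algebraically closed field $k\subset\CC$, which may be $\CC$. A \emph{test form} on a variety is a compactly supported form which is locally the restriction of a smooth form on an ambient manifold. Such forms can be pulled back by proper morphisms \cite{BH}.

\begin{definition}
A \emph{datum} over $U$ consists of a triple $(W,E,D)$, a proper morphism $f:W-D\to U$ and a form $\varphi\in A^{\dim W-j}(W;E,D)$. It defines a functional on test forms of degree $j$ by
\[f_*\varphi(\psi)=\int_Wf^*\psi\we\varphi.\]
The span of these functionals is the space $L_j(U)$ of \emph{logarithmic currents}. The subspace $F^qL_j(U)$ is spanned by the data with $\varphi\in F^{q+\dim_\CC W}$. The currents with compact support form a subspace $L^c_j(U)$. We put $(\partial\tau)(\psi)=\tau(d\psi)$.
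\end{definition}

Proposition \ref{smoothCS} for the chain $W-D$ shows that, if $f_*\varphi\in L_{j+1}(U)$,
\begin{equation}\label{boundary}
\partial f_*\varphi=(-1)^{j+1}\Bigl(f_*d\varphi+2\pi i\sum_\nu f_*\res_\nu\varphi\Bigr).
\end{equation}
So $L_*(U)$ is a filtered complex. It is bigraded by the type of the test forms, and $F$ is induced by this bigrading. It is stable under multiplication by test functions. In particular $L^c_*(U)$ is spanned by the data in which $\varphi$ has compact support in $W-D$. We put $L_*(U,Y)=L_*(U)/L_*(Y)$, and similarly for $L^c_*$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item Each $\tau\in L_*(U)$ can be written uniquely as $\tau(\psi)=\sum_V\int_V\psi\we\tau_V$. The sum is over finitely many irreducible closed subvarieties $V$, and $\tau_V$ is a smooth form on an unspecified dense Zariski open subset of $V$. The term indexed by $V$ is a sum of data with image $V$.
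\item The filtered complex $L_*$ and the complex $L_*^c$ are covariant for all morphisms.
\item If $g:U'\to U$ is proper and is an isomorphism over $U-Y$, then $g_*:L_*(U',g^{-1}Y)\to L_*(U,Y)$ is a filtered isomorphism. The corresponding map for $L^c_*$ is an isomorphism too.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Let a datum have image $V$. Over a smooth dense Zariski open subset of $V$ all the $E_I-D$, including $W-D$, are smooth and proper. There the fibre integral of $\varphi$ is smooth, and it represents $f_*\varphi$ by Fubini's theorem. For uniqueness, take a maximal $V$ occurring in a relation and test near its general points.

(2). Let $g:U\to U'$ be a morphism and $X'$ a compactification of $U'$. After blowing up $W$ over $D$, we may assume that $gf$ extends to $W\to X'$ and that the inverse image of $X'-U'$ is a divisor $D'\subset D$. Since $A^*(W;E,D)\subset A^*(W;E,D')$, we get a datum over $U'$. The components of the resulting current $g_*\tau$ are sums of fibre integrals of the $\tau_V$, so they depend only on $\tau$. By (\ref{boundary}), $g_*$ commutes with $\partial$.

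(3). Let $V\not\subset Y$ and let $V'$ be its strict transform. By (1) it suffices to lift a datum with image $V$ to $V'$. The map $V'\to V$ is proper and birational. So there is a smooth modification $\pi:W'\to W$ such that $f\pi$ lifts to $V'$ on $\pi^{-1}(W-D)$, and $\pi^{-1}(E\cup D)$ has strict normal crossings. Take $D'=\pi^{-1}D$, the remaining components as $E'$, and the form $\pi^*\varphi$.
\end{proof}

\begin{definition}
A datum is \emph{adapted} to $\cS$ if the following holds for each component $C$ of each $E_I-D$, including $W-D$. The image $f(C)$ is the closure of a stratum, $C\to f(C)$ is smooth over that stratum, and the dimension of the fibres of $f|_C$ is constant along every stratum. The adapted data span a subcomplex $L_*(U;\cS)$. Its image in $L_*(U,Y)$ is written $L_*(U,Y;\cS)$.
\end{definition}

Every datum is adapted to all sufficiently fine stratifications. For $\tau\in L_*(U;\cS)$ only closures of strata occur in Lemma \ref{formal} (1), and $\tau_S:=\tau_{\overline S}$ is smooth on the whole of $S$.

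\begin{proposition}[Cauchy-Stokes formula]\label{CS}
For $\ga\in AC^j(U,Y;\cS)$ and $\tau\in L_j(U,Y;\cS)$, the integrals in
\[(\ga,\tau)=\sum_S\int_{\ga_S}\tau_S\]
converge absolutely. For $\tau\in L_{j+1}(U,Y;\cS)$ we have $(d\ga,\tau)=(\ga,\partial\tau)$. The same holds if $\ga$ is given only on an open semi-algebraic set $O$ and $\tau$ has compact support in $O$.
\end{proposition}
\begin{proof}
Since $\ga_S=0$ for $S\subset Y$, we may forget $Y$. Let $\tau=f_*\varphi$ be an adapted datum with image $\overline S$. The estimate (\ref{fibre}), with the strata as the sets $P$, shows that $f^*\ga$ is defined as a $\delta$-admissible chain on $W-D$. It also shows that the part of $|f^*\ga|$ over $\overline S-S$ has lower dimension. Over $S$ the map $f$ is a submersion and $f^*\ga$ is the inverse image of $\ga_S$. By Proposition \ref{smoothCS} (1) and Fubini's theorem, $\tau_S$ is absolutely integrable on $\ga_S$ and
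\[(\ga,\tau)=\int_{f^*\ga}\varphi.\]
Moreover $(f^*\ga)\cdot E_\nu=(f|_{E_\nu})^*\ga$. The formula now follows from Proposition \ref{smoothCS} (2) and (\ref{boundary}). For the last assertion, multiply the data by a test function on $O$ equal to $1$ near the support of $\tau$, and argue on $f^{-1}O$.
\end{proof}

Homology carries the dual Hodge filtration $F^qH_j=(F^{1-q}H^j)^\perp$. We filter the dual of a filtered complex by the same rule.

\begin{theorem}\label{duality}
For every pair there is a natural isomorphism $H_j(L_*(U,Y))\simeq H_j(U,Y;\CC)$ with the following properties.
\begin{enumerate}
\item It induces isomorphisms $H_j(F^qL_*(U,Y))\simeq F^qH_j(U,Y;\CC)$ for all $q$.
\item The inclusion $L^c_*(U,Y)\to L_*(U,Y)$ is a quasi-isomorphism.
\item For every $\cS$, the pairing $(\ga,\tau)$ of a cocycle and a cycle is the Kronecker pairing of their classes.
\end{enumerate}
\end{theorem}

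If $k$ is countable, an element of $AC_k^*(U,Y)$ is admissible for every $\cS$. So the pairing is defined on the whole of $AC^*_k(U,Y)\otimes L_*(U,Y)$, and by the theorem it is perfect on cohomology with complex coefficients. For any $k$, homology is finite dimensional. Hence for all sufficiently fine $\cS$, every class in $F^qH_j(U,Y;\CC)$ is represented in $F^qL_j(U,Y;\cS)$.

We begin the proof with the smooth case.

\begin{lemma}\label{smooth}
Let $U=X-B$, with $X$ smooth and complete and $B$ a strict normal crossing divisor. Integration defines a filtered quasi-isomorphism $L_*(U)\to A^*(X;B,0)^\vee$. The inclusion $L^c_*(U)\to L_*(U)$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
We may assume that $X$ is connected and $m=\dim_\CC X>0$. After blowing up over $D$, the map $f$ of a datum extends to $W\to X$. For $\al\in A^*(X;B,0)$ we then have $f^*\al\we\varphi\in A^*(W;E,D)$. By Proposition \ref{smoothCS} and (\ref{boundary}), $\tau(\al)$ converges and $\tau(d\al)=(\partial\tau)(\al)$. So we have a map of filtered complexes.

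Choose closed forms $\al_i\in F^{p_i}A^*(X;B,0)$ whose classes are a basis of $H^*(U;\CC)$ adapted to $F$. By Poincar\'e duality there are closed forms $\beta_i\in F^{m-p_i}A^*(X;0,B)$ with $\int\al_i\we\beta_l=\delta_{il}$. The map $\Pi\tau=\sum\tau(\al_i)\beta_i$ is a filtered projector of the complex $L_*(U)$ onto the span of the $\beta_i$. By strictness, this span maps to $A^*(X;B,0)^\vee$ by a filtered quasi-isomorphism. It remains to find a filtered homotopy between $\Pi$ and the identity.

The form $\Theta=\sum(-1)^{\deg\al_i}\,\mathrm{pr}_1^*\al_i\we\mathrm{pr}_2^*\beta_i$ lies in $F^m$. By the K\"unneth formula it represents the class of the diagonal $\Delta$ in $H^{2m}(U\times X,U\times B)$. Compactify the blow-up of $U\times X$ along $\Delta$ to a triple $(P,E_P,D_P)$ over $X\times X$, so that $P-E_P=U\times X-\Delta$ and $D_P$ is the closure of $U\times B$. The class of $\Delta$ vanishes in $H^{2m}(U\times X-\Delta,U\times B)$. By strictness,
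\[\Theta=dK\qquad\text{for some }K\in F^mA^{2m-1}(P;E_P,D_P).\]
As a current on $U\times X$, the form $K$ has differential $\Theta-c[\Delta]$. Here $c$ is a function on $\Delta$, obtained by integrating the residue along the fibres of the exceptional divisor. Since $\int_{\{x\}\times X}\Theta=1$, the residue formula on the fibre over $x\in U$ gives $c=1$. For a test form $\psi$ on $U$, the form $K\psi=\mathrm{pr}_{1*}(K\we\mathrm{pr}_2^*\psi)$ is smooth on $U$, and
\begin{equation}\label{green}
d(K\psi)+K(d\psi)=\sum_i\Bigl(\int\psi\we\beta_i\Bigr)\al_i-\psi.
\end{equation}

Put $(h\tau)(\psi)=\sum_V\int_VK\psi\we\tau_V$. We check that this converges and defines a logarithmic current. Let $\tau=f_*\varphi$. Take a smooth modification $Q\to W\times X$ on which $f\times\mathrm{id}$ lifts to a morphism to $P$. We may assume that the inverse images of $(E\cup D)\times X$ and $E_P\cup D_P$ together form a strict normal crossing divisor. Write it as $E_Q+D_Q$, where $D_Q$ is the inverse image of $W\times B$. A component of $D_Q$ maps either into $D\times X$ or into $D_P$. In the first case the pull-back of $\varphi$ vanishes along it as a logarithmic form, and in the second case that of $K$ does. Thus $K\we\varphi\in A^*(Q;E_Q,D_Q)$. The second projection $Q-D_Q\to U$ is proper. By Fubini's theorem $h\tau$ is, up to sign, the current of this datum. Since $K\in F^m$ and $\dim_\CC Q=\dim_\CC W+m$, the operator $h$ preserves $F$.

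Next we show that $\tau(dK\psi)=(\partial\tau)(K\psi)$. Let $\rho$ be the squared norm of the canonical section of $\mathcal O_W(D)$. The equality holds for the compactly supported current $f_*(\chi(\rho/\e)\varphi)$. Expand it by (\ref{boundary}) and (\ref{green}), and let $\e\to0$. The terms without a derivative of the cut-off converge by dominated convergence. The remaining term is, up to sign,
\[\int_Qb_\e\,K\we\mathrm{pr}_2^*\psi\we\frac{d\rho}\rho\we\varphi,\]
with $b_\e$ as before. The anti-holomorphic poles of $d\rho/\rho$ are simple and lie over $D$, where $\varphi$ supplies a vanishing factor. So the form multiplying $b_\e$ is integrable, and this term tends to zero. Applying $\tau$ to (\ref{green}) now gives $h\partial+\partial h=\Pi-\mathrm{id}$.

Finally, take a smooth function $\theta$ on $U\times U$, equal to $1$ near $\Delta$, whose support is proper over both factors. The differential of the current $\theta K$ is $\Theta'-[\Delta]$, with $\Theta'$ smooth and properly supported. The same construction with $\theta K$ gives a homotopy from the identity of $L^c_*(U)$ to a map with values in the complex $A^*_c(U)$ of test forms. Hence $H(A_c^*(U))\to H(L^c_*(U))$ is surjective. Its composite with the map to $H(L_*(U))=H^*(U;\CC)^\vee$ is bijective by Poincar\'e duality. The second assertion follows.
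\end{proof}

\begin{proof}[Proof of Theorem \ref{duality}]
Take a cubical hyperresolution $Y_\bullet\to U_\bullet$ of the diagram $Y\to U$, with compatible normal crossing compactifications \cite[Expos\'e I]{GNPP}, \cite[Chapter 5]{PS}. Let $A^*$ be the total complex of their logarithmic de Rham complexes. It computes $H^*(U,Y;\CC)$ with its Hodge filtration, and its differential is strict. The hyperresolution is built by iterating $2$-resolutions, and each component of a $2$-resolution is a square of the kind in Lemma \ref{formal} (3). By that lemma and Lemma \ref{smooth}, both arrows in
\[L_*(U,Y)\longleftarrow L_*(U_\bullet,Y_\bullet)\longrightarrow(A^*)^\vee\]
are filtered quasi-isomorphisms. Here the middle term is the total complex. This defines the isomorphism and proves (1). The left arrow is also a quasi-isomorphism for $L^c_*$, so Lemma \ref{smooth} gives (2).

We now describe the isomorphism intrinsically. For an open set $O\subset U$, let $\cK^j(O)$ be the space of linear forms on
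\[\{\tau\in L_j(U)\mid\tau\text{ has compact support in }O\}\]
which vanish on the elements of $L_j(Y)$. By partitions of unity $\cK^*$ is a complex of sheaves. They are flabby, since linear forms can be extended. Evaluation on locally constant functions gives a map $\CC_{U-Y}\to\cK^*$, and hence a natural map
\[\kappa:H^j(U,Y;\CC)\to H^j(\cK^*(U))=H_j(L^c_*(U,Y))^\vee.\]
On a smooth variety, with $Y$ empty, the map $\CC\to\cK^*$ factors through the de Rham resolution by integration, functorially in the variety. Applying this to the hyperresolution, we see that our isomorphism is the transpose of $\kappa$. In particular it is natural.

For (3), write $\tau=\tau^c+\partial\tau'$ with $\tau^c\in L^c_*(U,Y)$, using (2). Choose a refinement $\cS'$ of $\cS$ to which $\tau^c$ and $\tau'$ are adapted. By Theorem \ref{main} (1), $\ga$ is cohomologous to a cocycle admissible for $\cS'$. By Proposition \ref{CS} we may therefore assume that $\tau$ has compact support.

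Define $\cK_\cS^*$ in the same way as $\cK^*$, using $L_*(U;\cS)$. It is again a complex of flabby sheaves. Proposition \ref{CS} and (\ref{zigzag}) give maps of complexes of presheaves on the open semi-algebraic sets
\[G^*\longleftarrow R^*\longrightarrow\cK^*_\cS\longleftarrow\cK^*,\]
all compatible with the maps from $\ZZ_{U-Y}$. The sheaf associated to $R^*$ is a resolution of $\ZZ_{U-Y}$, because these open sets form a basis. Lift $\ga$ to a cocycle $c\in R^j(U)$. By the left arrow, its class in $H^j(U,Y;\ZZ)$ is $[\ga]$. So its image $(\ga,-)$ in $H^j(\cK^*_\cS(U))$ is the image of $\kappa[\ga]$. Evaluating on $\tau$ proves (3).
\end{proof}

\begin{corollary}\label{snc}
Let $(X,H,D)$ be a triple, $U=X-D$ and $Y=H-D$. The map $\varphi\mapsto\mathrm{id}_*\varphi$ is a filtered quasi-isomorphism $A^*(X;H,D)\to L_*(U,Y)$, up to signs and reindexing. Its image is adapted to the stratification by the faces of $H$.
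\end{corollary}
\begin{proof}
The second assertion is clear. For $H=0$ the first follows from Lemma \ref{smooth} and Poincar\'e duality. In general write $H=H'+H_0$ with $H_0$ irreducible, and correspondingly $Y=Y'\cup Y_0$. The map $L_*(Y_0,Y_0\cap Y')\to L_*(U,Y')$ is injective with cokernel $L_*(U,Y)$. By (\ref{boundary}), $\varphi\mapsto(\varphi,\pm2\pi i\res_0\varphi)$ lifts our map to its cone. The lift takes $A^*(X;H',D)$ to $L_*(U,Y')$. On the quotient it factors through the residue map to the complex of $H_0$. That map is a filtered quasi-isomorphism, since the graded pieces on both sides come from fine resolutions of the same coherent sheaves. We conclude by induction on the number of components.
\end{proof}

\begin{remark}
The forms with compact support in $U$ form a quasi-isomorphic subcomplex of $A^*(X;H,D)$, so we recover the duality of \cite[\S3]{Ki}. The group $H^*(X-H,D)$ appearing there has to be read on a compactification in which $H+D$ has normal crossings. For instance, let $H$ be two lines in $\PP^2$ and $D$ a third line through their common point. Then $H^1(U,H-D)=\ZZ$, whereas $H^3(X-H,D-H)=0$.
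\end{remark}

\section{The Abel-Jacobi map}

Let $(U,Y)$ be any pair with any stratification $\cS$, and take $k=\CC$. An \emph{algebraic cocycle} of codimension $p\geq1$ is a cocycle $Z\in AC^{2p}(U,Y;\cS)$ whose components $Z_S$ are algebraic cycles. Put $U'=U-|Z|$ and $Y'=Y-|Z|$. Since $|Z|\in\Phi^{2p}(U)$, the restriction
\begin{equation}\label{restriction}
AC^j(U,Y;\cS)\to AC^j(U',Y';\cS)
\end{equation}
is bijective for $j<2p$. It follows from (\ref{zigzag}) that $H^{2p-1}_{|Z|}(U,Y)=0$, and that $H^{2p}_{|Z|}(U,Y)$ is the group of cocycles supported in $|Z|$. This group embeds in $\bigoplus_SH^{2p}_{|Z|\cap S}(S)$, so its Hodge structure is of type $(p,p)$. The sequence
\[0\to H^{2p-1}(U,Y)\to H^{2p-1}(U',Y')\to H^{2p}_{|Z|}(U,Y)\to H^{2p}(U,Y)\]
therefore yields
\begin{equation}\label{quotient}
H^{2p-1}(U',Y';\CC)/F^p\simeq H^{2p-1}(U,Y;\CC)/F^p=\bigl(F^{1-p}H_{2p-1}(U,Y;\CC)\bigr)^\vee.
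\end{equation}
The following is the usual definition by extensions; cf.\ \cite{Bl} and \cite[\S4]{Ki}. We omit the Tate twist.

\begin{definition}
Suppose that $Z$ is homologous to zero. Lift it to $H^{2p-1}(U',Y';\ZZ)$. The class of the lift in
\[J^p(U,Y)=\bigl(F^{1-p}H_{2p-1}(U,Y;\CC)\bigr)^\vee/H^{2p-1}(U,Y;\ZZ)\]
is the \emph{Abel-Jacobi image} $\Psi(Z)$.
\end{definition}

\subsection{The integral formula}

\begin{theorem}\label{AJ}
Let $Z$ be an algebraic cocycle which is homologous to zero.
\begin{enumerate}
\item There is $\Gamma\in AC^{2p-1}(U,Y;\cS)$ with $\delta\Gamma=Z$. Any such $\Gamma$ determines a functional representing $\Psi(Z)$, whose value on a cycle $\tau\in F^{1-p}L_{2p-1}(U,Y;\cS)$ is
\[\sum_S\int_{\Gamma_S}\tau_S.\]
\item There is a refinement $\cS'$ of $\cS$ over $U'$ such that every class in $F^{1-p}H_{2p-1}(U,Y;\CC)$ is represented in $F^{1-p}L_{2p-1}(U',Y';\cS')$. One can choose $\Gamma$ admissible for $\cS'$ on $U'$, and then the same formula, summed over $\cS'$, holds for all these representatives.
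\end{enumerate}
\end{theorem}
\begin{proof}
The chain $\Gamma$ exists by Theorem \ref{main}. Its restriction to $U'$ is a cocycle which lifts $Z$, so its class represents $\Psi(Z)$. Assertion (2) follows from (\ref{quotient}) and Theorems \ref{main} and \ref{duality} for $(U',Y')$. Indeed, by (\ref{restriction}) we may change $\Gamma$ by any coboundary on $U'$.

For (1) it suffices to show that $\tau$ comes from $L_*(U',Y';\cS)$. The map $L_*(U',Y')\to L_*(U,Y)$ is injective by Lemma \ref{formal} (1), so $\tau$ is then a cycle on $(U',Y')$, and Theorem \ref{duality} (3) applies.

Consider an adapted datum with $n=\dim_\CC W$ and $\varphi\in F^{n-p+1}$. Choose a modification $\pi:W'\to W$ which is an isomorphism over $f^{-1}U'$, such that the strict transform $E'$ of $E$ and $D'=W'-f^{-1}U'$ form a triple. We claim that, for $r>n-p$, the map $\pi^*$ takes $\Omega^r(\log(E+D))(-D)$ into $\Omega^r(\log(E'+D'))(-D')$. This will show that $\pi^*\varphi$ is a datum over $U'$, evidently adapted.

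We have to check the vanishing at a general point of each component $G$ of $D'$. It is clear if $\pi(G)\subset D$. Otherwise $\pi(G)-D\subset f^{-1}|Z|$. If $\pi(G)$ lies on exactly $c$ components of $E$, then $\dim_\CC\pi(G)\leq n-c-p$ by (\ref{fibre}). Near a general point of $\pi(G)$, a logarithmic $r$-form is a sum of products of forms $dz_i/z_i$ with holomorphic forms $\psi$ of degree at least $r-c>\dim_\CC\pi(G)$. Each $\pi^*\psi$ restricts to zero on $G$, so it is a section of $\Omega^*(\log G)(-G)$. This proves the claim.
\end{proof}

\subsection{Two examples}
Let $V=X-B$ be a smooth connected variety of complex dimension $m$, with $X$ and $B$ as in Lemma \ref{smooth}. Put $\square=\PP^1-\{1\}$, and let $\partial\square^n$ be the union of the faces $\{z_i=0\}$ and $\{z_i=\infty\}$. Let $Z$ be a higher Chow cycle of codimension $p$ on $V\times\square^n$, with integer coefficients, whose intersection with each of these faces is zero. Algebraic and topological intersection multiplicities agree \cite[Chapter 19]{Fu}, so $Z$ is an algebraic cocycle of the pair $(V\times\square^n,V\times\partial\square^n)$.

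Put $\omega_n=(2\pi i)^{-n}\frac{dz_1}{z_1}\we\dots\we\frac{dz_n}{z_n}$. By Corollary \ref{snc} and the K\"unneth formula, the classes in $F^{1-p}H_{2p-1}$ of this pair are represented by the forms $\al\we\omega_n$, where $\al\in F^{m-p+1}A^{2m-2p+n+1}(X;0,B)$ is closed. If $Z$ is homologous to zero, it bounds a single integral $\delta$-admissible chain $\Gamma$ with zero faces, and
\[\Psi(Z)(\al)=\int_\Gamma\al\we\omega_n.\]
For projective $V$, the corresponding formula of \cite[\S4]{Ki} has rational coefficients and is a sum of $n+1$ integrals.

For a singular example, let $U$ be obtained from $\PP^1$ by identifying $0$ and $\infty$, and let $f:\PP^1\to U$ be the normalization. The current $\tau=f_*\omega_1$ is a cycle, since the two residues in (\ref{boundary}) cancel at the node. The unit circle generates $H^1(U;\ZZ)$ and pairs with $\tau$ to give $1$. For $a,b\in\CC^*$ the cocycle $[b]-[a]$ bounds a path in $\CC^*$. Theorem \ref{AJ} gives the classical value
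\[\Psi([b]-[a])=\frac1{2\pi i}\log\frac ba\in\CC/\ZZ.\]

\end{document}
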